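# Inserting slices: log-concavity of the Euler–Mahonian distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of permutations of $n$ letters with $k$ excedances and Denert statistic $m$ (equivalently, with $k$ descents and major index $m$) is log-concave in $m$. We prove the analogous statements for signed permutations and ordered set partitions. In particular, the Hilbert series of the generalized coinvariant algebra $R_{n,k}$ is log-concave, hence unimodal. The proof uses convex geometry: inside a mixed volume, parallel slices of a polytope obey a rule resembling the threshold insertion rule that Liu established for Denert's statistic. We also prove the Carnevale–Voll conjecture on unitary factors of multiset Euler–Mahonian polynomials.

## 1. Introduction

Write $[j]=(1-q^j)/(1-q)$, $[k]!=[1]\cdots[k]$ and $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. A nonzero Laurent polynomial $\sum w_mq^m$ is *log-concave* if its coefficients are nonnegative, have no internal zeros, and satisfy $w_m^2\ge w_{m-1}w_{m+1}$. This implies unimodality.

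### The problem and previous results

The Euler–Mahonian distribution on permutations is
$$A_{n,k}(q)=\sum_{\substack{\sigma\in\mathfrak S_n\\ \operatorname{exc}\sigma=k}}q^{\operatorname{den}\sigma}=\sum_{\substack{\sigma\in\mathfrak S_n\\ \operatorname{des}\sigma=k}}q^{\operatorname{maj}\sigma},$$
where the second equality is due to Foata and Zeilberger [FZ]. Its counterpart for ordered set partitions is $[k]!\,S_q(n,k)$, where
$$S_q(n,k)=S_q(n-1,k-1)+[k]\,S_q(n-1,k),\qquad S_q(0,k)=\delta_{k0}.$$
We settle the question of whether these polynomials are log-concave.

*Permutations.* Haglund [Hag] proved that the Garsia–Remmel $q$-hit numbers, which include $A_{n,k}(q)$, are symmetric and unimodal; see [LZ] for a recent treatment. Motivated by $q$-hit numbers, Abreu and Nigro [AN] conjectured log-concavity for the elementary coefficients of chromatic quasisymmetric functions of unit interval graphs. Kafidov [Kaf] disproved that conjecture in general. He proved it in the abelian case for boards with at most three rows or at most three columns. The boards giving $A_{n,k}(q)$ are staircases of unbounded size. To my knowledge, unimodality was the best general result for them.

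*Ordered set partitions.* The polynomial $[k]!\,S_q(n,k)$, with its coefficients reversed, is the Hilbert series of
$$R_{n,k}=\mathbb Q[x_1,\dots,x_n]/(x_1^k,\dots,x_n^k,e_n,\dots,e_{n-k+1})$$
by Haglund, Rhoades and Shimozono [HRS]. This ring is the cohomology of the variety $X_{n,k}$ of $n$-tuples of lines spanning $\mathbb C^k$ [PR]. The variety is not compact in general, so the hard Lefschetz theorem does not give unimodality.

Unimodality of this Hilbert series is part of a conjecture of Rhoades and Wilson [RW]. It would follow from unimodality of $S_q(n,k)$, a question that goes back to Garsia and Remmel (see [LM], and [SS] for the log-concave version). I know of no previous proof.

### Results

For integers $r\ge1$ and $e\ge0$, define $S^{r,e}_q(n,k)$ by the recurrence for $S_q(n,k)$, with $[k]$ replaced by $[rk+e]$. Thus $S_q^{1,0}=S_q$, and $S_q^{2,1}$ is the type B $q$-Stirling number of [SS].

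**Theorem 1.** For every $n\ge1$, the following polynomials are log-concave.

- **(a)** $A_{n,k}(q)$ for $0\le k\le n-1$. More generally, $\sum_{k=k_1}^{k_2}A_{n,k}(q)$ for $0\le k_1\le k_2\le n-1$.
- **(b)** $[k]!\,S_q(n,k)$ for $1\le k\le n$. More generally, $[r][2r]\cdots[kr]\,S_q^{r,e}(n,k)$.
- **(c)** The generating polynomial of the flag major index over signed permutations of $n$ letters with a given number of type B descents, or with a given number of flag descents, whenever it is nonzero.

In each case, $w_m^2=w_{m-1}w_{m+1}>0$ occurs only if $w_{m-1}=w_m=w_{m+1}$.

By (b), the Hilbert function of $R_{n,k}$ and the even Betti numbers of $X_{n,k}$ are log-concave.

Theorem 1 comes from a statement about polytopes. Let $P$ be a polytope and $\rho$ an affine function, called the *height*. Call $(P,\rho)$ *admissible* if every vertex has integer height and $\rho$ is nonconstant on every edge. Put
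$$\varphi(t)=\frac{e^t-1}{t}.$$

**Theorem 2.** If $(P,\rho)$ is admissible and $\dim P=n\ge1$, then
$$\int_Pe^{t\rho}=\varphi(t)^n\,W(e^t)$$
for a log-concave Laurent polynomial $W(q)=\sum w_mq^m$. The equality statement of Theorem 1 holds for $W$.

Section 5 treats a second problem about Euler–Mahonian polynomials and proves Conjecture B of Carnevale and Voll [CV].

### The method and related work

Liu [Liu] constructs one insertion bijection that works for all $r$-level excedance numbers at once. An insertion label $c$ always adds $c$ to Denert's statistic. The parameter $r$ only moves the threshold at which the excedance count increases. Recurrences of this shape go back to Carlitz [Car] and Rawlings [Raw], and for Denert's statistic to Han [Han].

We recall this insertion rule in Section 2. Lemma 4 shows that slices of a polytope obey a rule of the same form with a *real* threshold. Repeated insertion identifies each $w_m$ with a mixed volume. A single insertion then turns the Alexandrov–Fenchel inequality into log-concavity.

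Stanley [Sta] introduced the Alexandrov–Fenchel inequality as a tool for combinatorial log-concavity. For slices of the cube by coordinate sum, the relation in Lemma 4 is familiar from mixed Eulerian numbers [Pos, NT]. Proposition 5 is a geometric form of the blossoming principle of de Casteljau and Ramshaw for splines.

## 2. Insertion with a movable threshold

Let $\operatorname{exc}_r\sigma=\#\{i\ge r:\sigma_i>i\}$, so that $\operatorname{exc}_1=\operatorname{exc}$. Liu [Liu, Theorem 2.1 and §3] gives a bijection
$$\phi_n:\mathfrak S_{n-1}\times\{0,\dots,n-1\}\to\mathfrak S_n$$
such that, for every $1\le r<n$,
$$\operatorname{den}\phi_n(\sigma,c)=\operatorname{den}\sigma+c,\qquad
\operatorname{exc}_r\phi_n(\sigma,c)=\begin{cases}\operatorname{exc}_r\sigma,&c<\operatorname{exc}_r\sigma+r,\\ \operatorname{exc}_r\sigma+1,&\text{otherwise.}\end{cases}$$
On generating polynomials, insertion acts by the linear operator
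$$T_{n,r}\,x^k=[k+r]\,x^k+\bigl([n]-[k+r]\bigr)x^{k+1}.\tag{1}$$
We take (1) as a definition for arbitrary $r$, and allow the threshold to change at each step. This gives the following standard product formula.

**Lemma 3.** For positive integers $a_1,\dots,a_n$,
$$T_{n,a_n}\cdots T_{1,a_1}1=(x;q)_{n+1}\sum_{j\ge0}[j+a_1]\cdots[j+a_n]\,x^j.$$

*Proof.* Checking on monomials shows that
$$(1-q)\,T_{n,r}H(x)=(1-xq^n)H(x)-q^r(1-x)H(qx).$$
Also $(1-xq^n)(x;q)_n=(1-x)(qx;q)_n=(x;q)_{n+1}$. Hence $T_{n,r}$ sends $(x;q)_n\sum p_jx^j$ to $(x;q)_{n+1}\sum[j+r]p_jx^j$. Now induct, starting from $1=(x;q)_1\sum x^j$. ∎

Taking all $a_i=1$ gives Carlitz's identity
$$\sum_kA_{n,k}(q)\,x^{k+1}=(x;q)_{n+1}\sum_{j\ge1}[j]^nx^j.\tag{2}$$

## 3. Inserting slices of a polytope

### Facts about mixed volumes

Let $d\ge2$. Let $V$ be the mixed volume in $\mathbb R^d$, normalized by $V(K,\dots,K)=\operatorname{vol}K$. We use the following facts about nonempty polytopes [Sch, §5.1 and Theorem 7.3.1].

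- **(V1)** Mixed volume, in any positive dimension, is symmetric and nonnegative. It is zero if some argument is a point, and positive if all arguments are full-dimensional.

- **(V2)** For a unit vector $\nu$, let $h_K(\nu)=\max_{y\in K}\langle\nu,y\rangle$, and let $K^\nu$ be the face attaining this maximum. Then
$$V(K,K_2,\dots,K_d)=\frac1d\sum_\nu h_K(\nu)\,v(K_2^\nu,\dots,K_d^\nu).$$
Here $v$ is the $(d-1)$-dimensional mixed volume, and only finitely many terms are nonzero.

- **(V3)** (Alexandrov–Fenchel.) For any list $\mathcal C$ of $d-2$ polytopes,
$$V(K,K',\mathcal C)^2\ge V(K,K,\mathcal C)\,V(K',K',\mathcal C).$$

We set $V=0$ if some argument is empty.

### The insertion lemma

Let $(P,\rho)$ be admissible, of dimension $n=d+1\ge3$. Choose affine coordinates $(s,y)\in\mathbb R\times\mathbb R^d$ with $\rho=s$. This only rescales the measure by a positive constant. Define
$$P_s=\{y:(s,y)\in P\},\qquad w_m=V(P_{m+1},P_{m+2},\dots,P_{m+d})\quad(m\in\mathbb Z).$$

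A face of constant height has no edges, so it is a vertex. In particular, if $\rho(P)=[\alpha,\beta]$, then $\alpha$ and $\beta$ are integers, and $P_\alpha$ and $P_\beta$ are points. For $\alpha<s<\beta$, the slice $P_s$ is full-dimensional. By (V1),
$$w_m>0\iff\alpha\le m\le\beta-n.\tag{3}$$

**Lemma 4 (insertion of a slice).** Let $L<R$ be integers and let $s\in[L,R]$ be real. Let $\mathcal C$ be a list of $d-1$ slices of $P$ that includes $P_i$ for every integer $i$ with $L<i<R$. Then
$$V(P_s,\mathcal C)=\frac{s-L}{R-L}\,V(P_R,\mathcal C)+\frac{R-s}{R-L}\,V(P_L,\mathcal C).\tag{4}$$

This is the rule (1) at $q=1$, normalized to total weight one. Put $\ell=R-L$ and $s-L=k+r$. With weight $(k+r)/\ell$, the block of consecutive slices grows to the right, and $k$ is unchanged. With the remaining weight it grows to the left, and $k$ increases by one.

*Proof.* If a member of $\mathcal C$ is empty or a point, both sides vanish. So assume otherwise.

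If $R\ge L+2$, then $L+1$ and $R-1$ lie in $(\alpha,\beta)$, so $[L,R]\subseteq[\alpha,\beta]$. If $R=L+1$ and this inclusion fails, then each of $P_L,P_s,P_R$ is empty or a point, and again both sides vanish. Thus we may assume $[L,R]\subseteq[\alpha,\beta]$.

Apply (V2) to the three mixed volumes in (4). It suffices to show that
$$f(z)=h_{P_z}(\nu)$$
is affine on $[L,R]$ for each $\nu$ with $v(\mathcal C^\nu)\ne0$. For such a $\nu$, (V1) shows that $P_i^\nu$ is not a point for any integer $L<i<R$.

The graph of $f$ is the upper boundary of the polygon obtained by projecting $P$ under $(z,y)\mapsto(z,\langle\nu,y\rangle)$. Suppose $f$ is not affine on $[L,R]$. Then the polygon has a vertex $(z_0,f(z_0))$ with $L<z_0<R$.

The preimage of this vertex in $P$ is the face $\{z_0\}\times P_{z_0}^\nu$. It has constant height, so it is a vertex of $P$. Hence $z_0$ is an integer and $P_{z_0}^\nu$ is a point, a contradiction. ∎

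### Repeated insertion

**Proposition 5.** We have $\displaystyle\int_Pe^{t\rho}=\varphi(t)^n\sum_mw_me^{tm}$.

*Proof.* Let $B_1$ be the indicator function of $(0,1)$, and define
$$B_{\ell+1}(z)=\frac z\ell B_\ell(z)+\frac{\ell+1-z}{\ell}B_\ell(z-1).\tag{5}$$
These are the cardinal B-splines. The function $B_\ell$ vanishes outside $[0,\ell]$.

Fix $s\notin\mathbb Z$. We claim that for $1\le\ell\le n$,
$$\operatorname{vol}P_s=\sum_{L\in\mathbb Z}B_\ell(s-L)\,V\bigl(P_{L+1},\dots,P_{L+\ell-1},\underbrace{P_s,\dots,P_s}_{n-\ell}\bigr).\tag{6}$$
For $\ell=1$, this is the normalization of $V$.

Suppose (6) holds for some $\ell<n$. Each nonzero term has $s\in[L,L+\ell]$, so Lemma 4 applies to one copy of $P_s$, with $R=L+\ell$. The block $P_{L+1},\dots,P_{L+\ell}$ then arises in two ways:

- from the term indexed by $L$, with factor $(s-L)/\ell$;
- from the term indexed by $L+1$, with factor $(L+\ell+1-s)/\ell$.

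By (5), its total coefficient is $B_{\ell+1}(s-L)$. This proves (6). At $\ell=n$, it reads
$$\operatorname{vol}P_s=\sum_mw_mB_n(s-m).\tag{7}$$

Let $F_\ell(t)=\int B_\ell(z)e^{tz}\,dz$, so that $F_1=\varphi$. If $F_\ell=\varphi^\ell$, then (5) gives
$$\ell F_{\ell+1}=(1-e^t)F_\ell'+\ell e^tF_\ell=\ell\varphi^\ell\,(e^t-t\varphi')=\ell\varphi^{\ell+1}.$$
The last step uses $(t\varphi)'=e^t$. Hence $F_n=\varphi^n$. Multiply (7) by $e^{ts}$ and integrate over $s$. ∎

### Proof of Theorem 2

First suppose $n\ge3$. By Proposition 5 and (3), it remains to prove the inequality at each $m$ with $w_m>0$. Put
$$a=w_{m-1},\qquad b=w_m,\qquad c=w_{m+1},$$
$$K=P_{m+1},\qquad K'=P_{m+d},\qquad\mathcal C=(P_{m+2},\dots,P_{m+d-1}).$$
These slices are nonempty, and $V(K,K',\mathcal C)=b$.

Apply Lemma 4 with $(L,s,R)=(m,\,m+1,\,m+d)$, and then with $(L,s,R)=(m+1,\,m+d,\,m+d+1)$. We obtain
$$V(K,K,\mathcal C)=\frac{(d-1)a+b}{d},\qquad V(K',K',\mathcal C)=\frac{(d-1)c+b}{d}.$$
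By (V3) and the inequality $a+c\ge2\sqrt{ac}$,
$$d^2b^2\ \ge\ \bigl((d-1)a+b\bigr)\bigl((d-1)c+b\bigr)\ \ge\ \bigl((d-1)\sqrt{ac}+b\bigr)^2.$$
Since $d\ge2$, it follows that $b\ge\sqrt{ac}$. Equality forces $a+c=2\sqrt{ac}$, and hence $a=b=c$.

If $n\le2$, replace $P$ by $P\times[0,1]^2$ and add the two new coordinates to the height. The new pair is admissible, because each edge of a product is an edge of one factor times a vertex of the other. The dimension increases by two and the integral is multiplied by $\varphi^2$. So the case already proved gives the result for $P$. ∎

## 4. Proof of Theorem 1

All three parts follow from one statement.

**Theorem 6.** Let $n\ge1$ and $u_0,\dots,u_n\in\{1,2,\dots\}\cup\{\infty\}$. Define polynomials $N_K(q)$ by
$$\sum_{K\ge1}N_K(q)\,x^K=\prod_{i:\,u_i<\infty}\bigl(1-x^{u_i}q^{iu_i}\bigr)\sum_{j\ge1}[j]^nx^j.$$
Then each nonzero $N_K(q)$ is log-concave and satisfies the equality statement of Theorem 1.

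*Proof.* Consider
$$Q=\Bigl\{z\in\mathbb R^{n+1}:\ 0\le z_i\le u_i,\ \sum_{i=0}^nz_i=K\Bigr\},\qquad\rho(z)=\sum_{i=0}^n iz_i,$$
with the measure $dz_1\cdots dz_n$.

At a vertex of $Q$, at most one coordinate is strictly between its bounds. So all coordinates of a vertex are integers. In the relative interior of an edge, exactly two coordinates are strictly between their bounds. So each edge is parallel to a difference of two distinct coordinate vectors, and $\rho$ is nonconstant on it. Thus $(Q,\rho)$ is admissible.

Put $q=e^t$, and let $\Delta_J=\{z\ge0:\sum z_i=J\}$ for an integer $J>0$. The substitution $y_j=z_j+\dots+z_n$, for $1\le j\le n$, preserves the measure. It maps $\Delta_J$ onto $\{J\ge y_1\ge\dots\ge y_n\ge0\}$ and turns $\rho$ into $\sum y_j$. By symmetry,
$$\int_{\Delta_J}e^{t\rho}=\frac1{n!}\Bigl(\int_0^Je^{ty}\,dy\Bigr)^n=\frac{\varphi(t)^n\,[J]^n}{n!}.$$

Let $I$ be a set of indices with finite $u_i$, and put $u_I=\sum_{i\in I}u_i$. Consider the part of $\Delta_K$ on which $z_i\ge u_i$ for all $i\in I$. If $u_I\ge K$, it has measure zero. Otherwise it is a translate of $\Delta_{K-u_I}$, with heights raised by $\sum_{i\in I}iu_i$. Inclusion–exclusion gives
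$$n!\int_Qe^{t\rho}=\varphi(t)^n\sum_{I:\,u_I<K}(-1)^{|I|}q^{\sum_{i\in I}iu_i}\,[K-u_I]^n=\varphi(t)^nN_K(q).$$
If $\dim Q<n$, then $N_K=0$. Otherwise Theorem 2 applies. ∎

**Part (a).** Take $u_0=k_2-k_1+1$, $u_1=\dots=u_n=1$ and $K=k_2+1$. The series in Theorem 6 is then (2) multiplied by $1+x+\dots+x^{k_2-k_1}$. Hence $N_K=\sum_{k=k_1}^{k_2}A_{n,k}$.

**Part (b).** Put $y_j=[rj+e]$. By its recurrence, $S_q^{r,e}(n,k)$ is the complete homogeneous symmetric polynomial of degree $n-k$ in $y_0,\dots,y_k$. Therefore
$$S_q^{r,e}(n,k)=\sum_{j=0}^k\frac{y_j^n}{\prod_{i\ne j}(y_j-y_i)}.$$
Since $y_j-y_i=q^{ri+e}[r(j-i)]$ for $i<j$, the $j$th denominator equals
$$(-1)^{k-j}\,q^{ek+r\binom k2-r\binom{k-j}2}\prod_{i=1}^j[ri]\prod_{i=1}^{k-j}[ri].$$
It follows that
$$q^{ek+r\binom k2}\,[r][2r]\cdots[kr]\,S_q^{r,e}(n,k)=\sum_{j=0}^k(-1)^{k-j}q^{r\binom{k-j}2}\binom kj_{q^r}[rj+e]^n.$$
By the $q$-binomial theorem, the right side is $N_K$ for
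$$u_0=\dots=u_{k-1}=r,\qquad u_k=\dots=u_n=\infty,\qquad K=rk+e.$$

**Part (c).** Chow and Gessel [CG], and Adin, Brenti and Roichman [ABR], proved respectively that
$$\sum_\sigma x^{\operatorname{des}_B\sigma}q^{\operatorname{fmaj}\sigma}=(x;q^2)_{n+1}\sum_{j\ge0}[2j+1]^nx^j,$$
$$\sum_\sigma x^{\operatorname{fdes}\sigma}q^{\operatorname{fmaj}\sigma}=(1-x)\prod_{i=1}^n(1-x^2q^{2i})\sum_{j\ge0}[j+1]^nx^j.$$
Both sums on the left run over signed permutations of $n$ letters. For $\operatorname{des}_B=k$, take all $u_i=2$ and $K=2k+1$. For $\operatorname{fdes}=k$, take $u_0=1$, $u_1=\dots=u_n=2$ and $K=k+1$.

This proves Theorem 1. ∎

**Scope.** The factor in front of $S^{r,e}_q$ in (b) cannot be dropped in general. The coefficients of $S_q^{2,1}(3,1)$ are $3,3,4,2,1$, which are not log-concave. Multiplication by $[2]$ gives $3,6,7,6,3,1$.

We do not prove unimodality of $S_q(n,k)$ itself, or the rest of the Rhoades–Wilson conjecture. Nor do we prove log-concavity for general $q$-hit numbers, or for the distribution of $\operatorname{den}$ at fixed $\operatorname{exc}_r$ with $r\ge2$.

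## 5. The Carnevale–Voll conjecture

This section uses only the product formula with varying thresholds. It is independent of Sections 3 and 4.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m)$ be a partition of $N\ge1$. Put
$$C_\lambda(x,q)=\sum_wx^{\operatorname{des}w}q^{\operatorname{maj}w},$$
summed over the rearrangements $w$ of $1^{\lambda_1}\cdots m^{\lambda_m}$. This polynomial is also the distribution of $(\operatorname{exc},\operatorname{den})$ on these words, and the numerator of Denert's genus zeta function of a local hereditary order; see [CT].

A nonconstant polynomial is *unitary* if it equals $F(x^aq^b)$, where $a,b\ge0$ are integers and all roots of $F\in\mathbb Z[Y]$ have absolute value one. The following is Conjecture B of [CV]. The cases recorded there are $\lambda=(1^m)$, $\lambda=(r,r)$, and two-part partitions with $\lambda_1$ sufficiently large relative to $\lambda_2$ (due to Stanton and Habsieger).

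**Theorem 7.** The polynomial $C_\lambda$ has a unitary factor if and only if $\lambda=(r^m)$ with $r$ odd and $m$ even. In that case $1+xq^{rm/2}$ divides $C_\lambda$, and the quotient has no unitary factor.

*Proof.* **Step 1: the possible factors.** Suppose $F(x^aq^b)$ is a unitary factor. Since $C_\lambda(0,q)=1$, we have $a\ge1$. All zeros of $C_\lambda(x,1)$ are simple and negative [Sim, Corollary 2]. Hence $F(x^a)$ has only the simple zero $-1$, and the factor is $\pm(1+xq^b)$. Simplicity also shows that the quotient has no unitary factor.

**Step 2: sufficiency.** Let $\lambda=(r^m)$ with $r$ odd and $m$ even. Put $b=rm/2$ and $D=r(m-1)$, and write $C_\lambda=\sum_{i=0}^DC^{(i)}(q)x^i$. MacMahon's symmetry, recalled in [CV, §2], states that
$$C^{(D-i)}=q^{bD-2bi}\,C^{(i)}.$$
As $D$ is odd, the terms $i$ and $D-i$ cancel at $x=-q^{-b}$. So $1+xq^b$ divides $C_\lambda$.

**Step 3: partial fractions.** Let $a_1,\dots,a_N$ be the list
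$$1,\dots,\lambda_1,\ \ 1,\dots,\lambda_2,\ \ \dots,\ \ 1,\dots,\lambda_m.$$
MacMahon's identity [CV, §2] says that $C_\lambda\prod_l[a_l]$ equals the series of Lemma 3 with these thresholds. Let $E_j$ be the $j$th elementary symmetric polynomial in $q^{a_1},\dots,q^{a_N}$. Expanding the product in Lemma 3 and summing geometric series gives
$$\frac{C_\lambda(x,q)\prod_l(1-q^{a_l})}{(x;q)_{N+1}}=\sum_{j=0}^N\frac{(-1)^jE_j}{1-xq^j}.$$
From now on, suppose that $1+xq^b$ divides $C_\lambda$. Then
$$\sum_{j=0}^N\frac{(-1)^jE_j}{1+q^{j-b}}=0.\tag{8}$$
Put $A=\sum_la_l$, so that $E_0=1$ and $E_N=q^A$.

**Step 4: cancellation of poles.** Suppose $b\ne N/2$. Then $M=\max_j|j-b|$ is attained at exactly one index, which is $0$ or $N$. That term of (8) has a pole at $q=e^{\pi i/M}$, and no other term does. This is impossible, so $N=2b$.

At $q=e^{\pi i/b}$, only the terms $j=0$ and $j=N$ can have poles. Their sum is $(q^b+q^A)/(1+q^b)$, so $q^A=1$ at this point. Hence $c=A/N$ is an integer. If $N=2$, this forces $\lambda=(1,1)$, as required. So assume $b\ge2$.

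Put $\theta=\pi/(b-1)$ and $\zeta=e^{i\theta}$. Since $3(b-1)>b$, only the terms $j=1$ and $j=N-1$ can have poles at $\zeta$. Their sum is
$$-\frac{q^{b-1}E_1+E_{N-1}}{1+q^{b-1}}.$$
Therefore $E_1(\zeta)=E_{N-1}(\zeta)$, that is, $\sum_l\zeta^{a_l}=\zeta^A\sum_l\zeta^{-a_l}$. Also $\zeta^A=\zeta^{2bc}=\zeta^{2c}$. Together with the definition of $c$, this gives
$$\sum_l\sin\bigl(\theta(a_l-c)\bigr)=0,\qquad\sum_l(a_l-c)=0.\tag{9}$$

**Step 5: the thresholds are symmetric.** Let $\mu_j=\#\{l:a_l=j\}$. This sequence vanishes for $j\le0$ and is nonincreasing for $j\ge1$. For integers $y\ge1$, put $\delta_y=\mu_{c+y}-\mu_{c-y}$. Then $\delta_y\le0$ for $y<c$, and $\delta_y\ge0$ for $y\ge c$. With $g(y)=\sin(\theta y)/y$, the equations (9) give
$$\sum_yy\,\delta_y=0,\qquad\sum_yy\,\delta_y\bigl(g(y)-g(c)\bigr)=0.\tag{10}$$

Suppose some $\delta_y$ is nonzero. By the first equation, some $\delta_y$ is positive. It follows that $c$, and every $y$ with $\delta_y\ne0$, lie in $[1,\lambda_1-c]$. From $A\ge N+\binom{\lambda_1}2$ we get
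$$\lambda_1-c-(b-1)\ \le\ \frac{\lambda_1-(N-\lambda_1)^2}{2N}\ <\ 1.$$
The left side is an integer, so $\lambda_1-c\le b-1$.

The function $g$ is strictly decreasing on $(0,b-1]$. So every term of the second sum in (10) is nonpositive, and all of them must vanish. Thus $\delta_y=0$ for $y\ne c$. The first equation then gives $\delta_c=0$, a contradiction.

Hence $\mu$ is symmetric about $c$. Its support is $\{1,\dots,\lambda_1\}$, so $\lambda_1=2c-1$ and $\mu_{\lambda_1}=\mu_1=m$. Therefore $\lambda=(r^m)$ with $r=2c-1$ odd. Since $N=rm$ is even, $m$ is even. ∎

We do not prove the separate Conjecture A of [CV], that $C_{(\lambda_1,\lambda_2)}(-1,1)\ne0$ for $\lambda_1>\lambda_2$. Theorem 7 does establish its stated consequence, the absence of unitary factors for these partitions.
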